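\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\barA}{\overline{\A}}
\newcommand{\barM}{\overline{M}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sign}{sign}

\title{Torus handles and local system cohomology of hyperplane arrangement complements}
\author{Claude}
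\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(\A)$ be the complement of an essential complex hyperplane arrangement in $\C^\ell$. We show that, up to homotopy, $M(\A)$ is built by attaching products $D^i\times T^{\ell-i}$ of a disk and a torus. The tori are explicit, and the numbers of pieces form the $h$-vector of the broken circuit complex. Cutting the tori into cells gives the minimality theorem of Dimca--Papadima and Randell. Keeping them whole gives an upper bound for the cohomology of any local system in any degree, which is combinatorial in rank one and exact for the constant sheaf. We also obtain small cell structures on all finite covers, a combinatorial divisibility theorem for the Milnor monodromy in every degree, and a filtration of the dualizing module by permutation modules. The proof uses Morse theory on the faces of a compactification with corners.

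\noindent
{\bf MSC-class}: 32S22 (Primary) 52C35, 32S55, 55N25 (Secondary)
\end{abstract}

\section{Introduction}

Let $M=M(\A)$ be the complement of an essential arrangement $\A$ of $n$ hyperplanes in $\C^\ell$. Adding the hyperplane at infinity, we regard $M$ as the complement of an arrangement $\barA=\{H_0,\dots,H_n\}$ in $\PP=\C\PP^\ell$. The meridians $\gamma_0,\dots,\gamma_n$ generate $H_1(M,\Z)$, and the only relation is that their sum is zero. Fix a field $\K$.

By Dimca--Papadima \cite{DP} and Randell \cite{Ran}, $M$ has the homotopy type of a CW-complex with exactly $b_k(M)$ cells of dimension $k$. So a $\K$-local system $\LL$ of rank $r$ satisfies
\begin{equation}\label{old}
\dim H^k(M,\LL)\leq r\cdot b_k(M),
\end{equation}
see also \cite{Coh}. Liu and Yoshinaga \cite{LY} proved that (\ref{old}) is strict for $0\le k\le\ell$ when $\LL$ is non-constant, $r=1$ and $\A$ is real. Liu, Maxim and Wang \cite{LMW} removed the last two assumptions. At the other extreme, the nonresonance theorems \cite{Lib,CDO} give conditions under which the left side of (\ref{old}) vanishes for all $k<\ell$.

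To treat the local systems between these extremes, one needs to know how the cells of a minimal complex depend on the monodromy. In this paper we show that the cells can be grouped into tori, and that these tori can be read off from the intersection lattice.

An \emph{edge} is a non-empty intersection of hyperplanes of $\barA$, including $\PP$ itself. If $Y\subsetneq X$ are edges, or if $Y=\emptyset$, let $\beta(X,Y)\ge0$ be Crapo's beta invariant of the interval between $X$ and $Y$ in the intersection lattice (see \S\ref{subsec:flags}). For each edge $X$ \emph{choose arbitrarily} a hyperplane $H(X)\in\barA$ not containing $X$. For instance, one can take the first such hyperplane in a linear order. An \emph{admissible flag} of length $j=|\FF|\geq 0$ is a chain of edges
\[
\FF:\quad \PP=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_j
\qquad\text{with}\qquad X_{i}\subset H(X_{i-1})\quad(1\le i\le j).
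\]
Its multiplicity is
\[
\beta(\FF)=\beta(X_0,X_1)\cdots\beta(X_{j-1},X_j)\,\beta(X_j,\emptyset).
\]
In the wonderful compactification of $M$, the edges $X_1,\dots,X_j$ correspond to divisors that meet transversally. Small circles around these divisors span a $j$-dimensional torus $T_\FF\subset M$. The circle around the divisor of $X$ has homology class $\gamma_X=\sum_{H_i\supset X}\gamma_i$. All sums and products over $\FF$ below run over the admissible flags.

\begin{theorem}\label{thm main}
The complement $M$ is homotopy equivalent to a space obtained from the empty set by successively attaching pieces $D^{\ell-j}\times T^j$ along $S^{\ell-j-1}\times T^j$. Each admissible flag $\FF$ contributes exactly $\beta(\FF)$ pieces. They have $j=|\FF|$, and their core $\{0\}\times T^j$ is homotopic to $T_\FF$. The decomposition is perfect, that is,
\begin{equation}\label{perfect}
\sum_k b_k(M)\,t^k=\sum_{\FF}\beta(\FF)\,t^{\ell-|\FF|}(1+t)^{|\FF|}.
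\end{equation}
\end{theorem}

The $b_k(M)$ are the face numbers of the reduced broken circuit complex of $\barA$. Thus (\ref{perfect}) says that the number of pieces $D^i\times T^{\ell-i}$ is the entry $h_i$ of its $h$-vector. The product cell structure on the tori gives back a minimal CW-complex. Unlike a single cell, a torus detects the monodromy of a local system. Write $P(Z,\LL;t)=\sum_k\dim H^k(Z,\LL)\,t^k$.

\begin{theorem}\label{thm bound}
For every $\K$-local system $\LL$ of finite rank on $M$ there is a polynomial $R(t)$ with non-negative integer coefficients such that
\begin{equation}\label{morse}
\sum_{\FF}\beta(\FF)\,t^{\ell-|\FF|}\,P(T_\FF,\LL;t)=P(M,\LL;t)+(1+t)R(t).
\end{equation}
In particular, let $\LL$ have rank one and monodromy $q_i$ around $H_i$. Call $\FF$ \emph{resonant} if $\prod_{H_i\supset X}q_i=1$ for every edge $X$ of $\FF$. Then for all $k$,
\begin{equation}\label{new}
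\dim H^k(M,\LL)\leq\sum_{\FF\ \mathrm{resonant}}\beta(\FF)\binom{|\FF|}{\ell-k}.
\end{equation}
\end{theorem}

By (\ref{perfect}), the same sum over \emph{all} admissible flags equals $b_k(M)$. So every non-resonant flag improves (\ref{old}) by an explicit amount. The hyperplanes $H(X)$ may be chosen to suit $\LL$. The theorems of \cite{LY,LMW} follow by looking at a single flag, and the theorem of Cohen, Dimca and Orlik \cite{CDO} follows by looking only at $X_1$; see Remark \ref{rem known}.

Since Theorem \ref{thm main} concerns the homotopy type, it also applies to covering spaces and to integral homology.

\begin{corollary}\label{cor cover}
Let $M'\to M$ be a connected finite cover, not necessarily normal. Let $d(\FF)$ be the number of connected components of the preimage of $T_\FF$.
\begin{itemize}
\item[$(i)$] $M'$ is homotopy equivalent to a CW-complex with $\sum_\FF\beta(\FF)\,d(\FF)\binom{|\FF|}{\ell-k}$ cells of dimension $k$.
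\item[$(ii)$] Let $s\ge0$, and suppose that $d(\FF)=1$ whenever $|\FF|>s$ and $\beta(\FF)\neq0$. Then $H_k(M',\Z)\cong\Z^{b_k(M)}$ for $k<\ell-s$. If $s=0$, then $M'$ is homotopy equivalent to a minimal CW-complex.
\item[$(iii)$] Let $M'=F$ be the Milnor fiber of $\barA$, and let $m_X$ be the number of hyperplanes containing $X$. Then $d(\FF)=\gcd(n+1,m_{X_1},\dots,m_{X_j})$, and the characteristic polynomial of the monodromy on $H^k(F,\C)$ divides
\[
\prod_\FF\bigl(t^{d(\FF)}-1\bigr)^{\beta(\FF)\binom{|\FF|}{\ell-k}}.
\]
\end{itemize}
\end{corollary}

For line arrangements, $(iii)$ is the bound of \cite[\S5]{CDO}, which strengthened a result of Massey \cite{Mas}. To our knowledge it is new in higher dimensions.

The space $M$ is a duality space \cite{DJLO} and an abelian duality space \cite{DSY2}. The decomposition describes the corresponding dualizing modules. It also gives the analogue of (\ref{new}) for the Aomoto complex, which refines \cite[Proposition 1.4]{LY}.

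\begin{proposition}\label{prop modules}
\begin{itemize}
\item[$(i)$] Let $Q$ be $\pi_1(M)$, or $H_1(M,\Z)$, or any quotient in between. Let $\Lambda_\FF\subset Q$ be the image of $\pi_1(T_\FF)$, defined up to conjugacy. Then $H^k(M,\Z[Q])=0$ for $k\ne\ell$, and $H^\ell(M,\Z[Q])$ has a filtration whose quotients are the permutation modules $\Z[\Lambda_\FF\backslash Q]$, each taken $\beta(\FF)$ times.
\item[$(ii)$] For $w\in H^1(M,\K)$, the $k$-th cohomology of $(H^*(M,\K),w\cup)$ has dimension at most $\sum\beta(\FF)\binom{|\FF|}{\ell-k}$. Here the sum is over the admissible flags with $w(\gamma_X)=0$ for every edge $X$ of $\FF$.
\end{itemize}
\end{proposition}

The inequality (\ref{new}) is not always an equality (Example \ref{ex}). Hence these results do not give a combinatorial formula for twisted Betti numbers. They also do not settle the case of order five in the Papadima--Suciu conjecture, which remains after \cite{XYZ}.

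Several ingredients of the proof come from earlier work. For generic arrangements, Hattori \cite{Hat} identified $M$ with a skeleton of a torus. Kohno and Pajitnov \cite{KP} used the Morse theory of a product of powers of linear forms to build $M$ from a space fibered over a circle and $|\chi(M)|$ cells; Lemma \ref{lem morse} is a variant of their result. The idea of singling out one hyperplane is taken from \cite{Lib,CDO}. Boundary tori appear in the vanishing theorems of Denham, Suciu and Yuzvinsky \cite{DSY1}. For a linear order, the numerical identity (\ref{perfect}) is known in matroid theory \cite{GLV,ADH}. Our contribution is the realization of this identity by a decomposition of the space, together with its consequences.

Section \ref{sec:prelim} contains the counting identity, the compact model of $M$ and the formal properties of attachments. Theorem \ref{thm main} is proved in Section \ref{sec:main}, Theorem \ref{thm bound} and Corollary \ref{cor cover} in Section \ref{sec:bound}, and Proposition \ref{prop modules} in Section \ref{sec:modules}.

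\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Minors and flags}\label{subsec:flags}

Write $\hat X\subset\C^{\ell+1}$ for the cone over an edge $X$. We put $\hat\emptyset=0$ and $\dim\emptyset=-1$. Let $Y\subsetneq X$, where $Y$ is an edge or is empty. The hyperplanes that contain $Y$ but not $X$ induce an essential arrangement in $\PP(\hat X/\hat Y)$. Its edges correspond to the edges $Z$ with $Y\subsetneq Z\subset X$. Denote its complement by $M(X,Y)$. Thus $M=M(\PP,\emptyset)$, and $M(X,Y)$ has dimension $\dim X-\dim Y-1$. The beta invariant is
\[
\beta(X,Y)=(-1)^{\dim M(X,Y)}\chi(M(X,Y)).
\]
It equals $1$ if $M(X,Y)$ is a point. It is always non-negative, and it is positive exactly when the arrangement in $\hat X/\hat Y$ is irreducible \cite{Cra}. An edge $X\neq\PP$ with $\beta(\PP,X)>0$ is called \emph{dense}. We write $P(Z;t)$ for the Poincar\'e polynomial of a space $Z$.

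\begin{lemma}\label{lem count}
For every $H\in\barA$ we have
\[
P(M;t)=\beta(\PP,\emptyset)\,t^\ell+(1+t)\sum_{\emptyset\ne X\subset H}\beta(\PP,X)\,t^{\codim X-1}\,P(M(X,\emptyset);t).
\]
Consequently (\ref{perfect}) holds.
\end{lemma}

\begin{proof}
In this proof $X$ and $Y$ run over the edges and $\emptyset$. Let $\mu(Z)=\mu(\PP,Z)$ be the M\"obius function. Taking $H$ as the hyperplane at infinity, the Orlik--Solomon formula \cite{OT} gives
\[
x^\ell P(M;-1/x)=\sum_{Z\not\subset H}\mu(Z)x^{\dim Z},\qquad
\chi(M(\PP,X))=\sum_{Z\supset X,\ Z\not\subset H}\mu(Z)\quad(X\subset H).
\]
Let $c_X(x)$ be the characteristic polynomial of the central arrangement induced on $\hat X$. Then $c_\emptyset=1$, and $c_X(x)=(x-1)x^{\dim X}P(M(X,\emptyset);-1/x)$ for $X\neq\emptyset$. By M\"obius inversion, $\sum_{X\subset Y}c_X(x)=x^{\dim Y+1}$. Therefore
\[
\sum_{X\subset H}\chi(M(\PP,X))\,c_X(x)
=\sum_{Z\not\subset H}\mu(Z)\sum_{X\subset Z\cap H}c_X(x)
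=\sum_{Z\not\subset H}\mu(Z)\,x^{\dim Z}.
\]
Put $x=-1/t$ and multiply by $(-t)^\ell$ to get the first claim.

An admissible flag of positive length consists of an edge $X_1\subset H(\PP)$ and an admissible flag of the arrangement induced on $X_1$. So (\ref{perfect}) follows by induction on $\ell$, taking $H=H(\PP)$.
\end{proof}

\subsection{A compact model}\label{subsec:model}

Let $\barM$ be obtained from $\PP$ by blowing up all proper edges in order of increasing dimension. Define $\barM(X,Y)$ in the same way. We use the following facts from \cite{DCP}.
\begin{itemize}
\item The boundary $\barM\smallsetminus M$ is a simple normal crossing divisor with one component $E_X$ for each edge $X\neq\PP$.
\item A set of components has non-empty intersection if and only if the corresponding edges form a chain. The intersection is then connected.
\item There is an isomorphism $E_X\cong\barM(\PP,X)\times\barM(X,\emptyset)$. Under it, $E_X\cap E_Y$ is the pullback of the boundary divisor of $Y$ from the first factor if $Y\supsetneq X$, and from the second factor if $Y\subsetneq X$.
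\end{itemize}

Let $\pi\colon W\to\barM$ be the real oriented blow-up along all the $E_X$. Locally it replaces each coordinate defining a boundary component by its modulus and argument. Then $W$ is a compact manifold with corners whose interior is $M$, so $M\hookrightarrow W$ is a homotopy equivalence. Its boundary faces are $W_X=\pi^{-1}(E_X)$. Define $W(X,Y)$ similarly. For a chain $\FF$, the torus $T_\FF$ is, up to homotopy, the fiber of $\pi$ over a general point of $E_{X_1}\cap\dots\cap E_{X_j}$.

\begin{lemma}\label{lem face}
There is a homeomorphism $W_X\cong W(\PP,X)\times S^1\times W(X,\emptyset)$ over $E_X$. In particular, for $X\subsetneq Y\neq\PP$ it identifies $W_X\cap W_Y$ with $W(\PP,X)_Y\times S^1\times W(X,\emptyset)$. If $X_1=X$, and $\FF'$ is the chain $X_1\supsetneq\dots\supsetneq X_j$ regarded as a flag in $X$, then it identifies $T_\FF$ with $\{\mathrm{point}\}\times S^1\times T_{\FF'}$.
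\end{lemma}

\begin{proof}
By construction, $W_X$ is the pullback to $W(\PP,X)\times W(X,\emptyset)$ of the circle bundle of the normal bundle of $E_X$. This base is homotopy equivalent to its interior $M(\PP,X)\times M(X,\emptyset)$. The interior is Zariski open in an affine space, so every algebraic line bundle on it is trivial. Hence the circle bundle is trivial. The remaining statements follow by taking preimages of subsets of $E_X$.
\end{proof}

\subsection{Torus handles}

\begin{definition}
Let $Z\subset Z'$ be a cofibration of compact spaces. A \emph{handle} is a pair $(i,g)$, where $i\ge0$ and $g\colon T\to Z'$ is a map from a torus. When $T$ is a point, we call it an $i$-cell. We say that $Z'$ is \emph{built from $Z$} by the handles $(i_1,g_1),\dots,(i_s,g_s)$ if there are
\begin{itemize}
\item spaces $Z=K_0\subset\dots\subset K_s$, where $K_a$ is obtained from $K_{a-1}$ by attaching $D^{i_a}\times T_a$ along a map $S^{i_a-1}\times T_a\to K_{a-1}$, and
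\item a homotopy equivalence $K_s\to Z'$ that is the identity on $Z$ and whose restriction to $\{0\}\times T_a$ is homotopic to $g_a$.
\end{itemize}
\end{definition}

We apply this only to unions of faces of manifolds with corners, so all the inclusions that occur are cofibrations.

\begin{lemma}\label{lem formal}
\begin{itemize}
\item[$(i)$] If $Z'$ is built from $Z$, and $Z''$ is built from $Z'$, then $Z''$ is built from $Z$ by the two lists of handles together.
\item[$(ii)$] Let $Z,Z'$ be closed in $Z\cup Z'$. If $Z'$ is built from $Z\cap Z'$, then $Z\cup Z'$ is built from $Z$ by the same handles.
\item[$(iii)$] Suppose that $Z'$ is path connected and is built from $Z$ by $b$ cells of dimension $c$. Suppose that $B$ is built from $\emptyset$ by handles $(i_a,g_a)$. Then $Z'\times S^1\times B$ is built from $Z\times S^1\times B$ by $b$ copies of each handle $(c+i_a,\ \mathrm{point}\times\mathrm{id}_{S^1}\times g_a)$.
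\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $u\colon K\to K'$ be a homotopy equivalence and $\varphi'\colon S^{i-1}\times T\to K'$ a map. Choose $\varphi\colon S^{i-1}\times T\to K$ with $u\varphi\simeq\varphi'$. Then $u$ extends to a homotopy equivalence of the two adjunction spaces that is the identity on the core. This is \cite[Lemmas 3.6, 3.7]{Mil}, whose proofs are unchanged by the factor $T$. Apply it to the handles of $Z''$ one at a time.

$(ii)$ This is the gluing theorem for homotopy equivalences \cite[7.5.7]{Bro}.

$(iii)$ Let $K\to Z'$ and $K_B\to B$ be the given models. Go through the cells $D^c$ of $K$ in order, and for each of them go through the pieces $D^{i_a}\times T_a$ of $K_B$ in order. This obtains $K\times S^1\times K_B$ from $Z\times S^1\times K_B$ by attaching the products $(D^c\times D^{i_a})\times S^1\times T_a$ along $\partial(D^c\times D^{i_a})\times S^1\times T_a$. Now take the pushout along the homotopy equivalence $Z\times S^1\times K_B\to Z\times S^1\times B$, and apply the gluing theorem.
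\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec:main}

We need Varchenko's conjecture, proved by Orlik--Terao \cite{OT95} and Silvotti \cite{Sil}. Let affine functions $a_1,\dots,a_n$ define an essential arrangement in $\C^\ell$ with complement $M$. The theorem states that, for $(w_1,\dots,w_n)$ in a non-empty Zariski open subset of $\C^n$, the multivalued function $\prod a_i^{w_i}$ has exactly $|\chi(M)|$ critical points on $M$, all non-degenerate.

For $H\in\barA$ put $\partial_HW=\bigcup_{X\subset H}W_X$. This set is empty when $\ell=0$.

\begin{lemma}\label{lem morse}
The space $W$ is built from $\partial_HW$ by $\beta(\PP,\emptyset)$ cells of dimension $\ell$.
\end{lemma}

\begin{proof}
The case $\ell=0$ is clear. Let $\ell\ge1$, and number the hyperplanes so that $H=H_0$. Let $\alpha_i$ be a linear form defining $H_i$.

\medskip
\noindent Step 1: We choose a Morse function on $M$. The negative orthant of $\R^n$ is Zariski dense in $\C^n$. So we can choose $w_1,\dots,w_n<0$ for which the theorem above applies to $a_i=\alpha_i/\alpha_0$. Put $w_0=-(w_1+\dots+w_n)$ and
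\[
\Phi=\sum_{i=0}^n w_i\log|\alpha_i|\colon M\to\R.
\]
Locally, $\Phi$ is the real part of a holomorphic function with non-degenerate critical points. Hence it is a Morse function with $\beta(\PP,\emptyset)$ critical points, all of index $\ell$.

For an edge $X\ne\PP$ put $w_X=\sum_{H_i\supset X}w_i$. If $X\not\subset H$, then $w_X<0$. If $X\subset H$, then $w_X=-\sum_{H_i\not\supset X}w_i>0$, because some hyperplane does not contain $X$.

\medskip
\noindent Step 2: We modify $\Phi$ near the boundary. Let $\rho_X$ be the norm of the canonical section of $\mathcal O(E_X)$ for a Hermitian metric. It lifts to a smooth defining function of $W_X$. The divisor $\sum w_i\operatorname{div}(\alpha_i)$ pulls back to $\sum w_XE_X$, so
\[
\Phi=g+\sum_Xw_X\log\rho_X
\]
with $g$ smooth on $\barM$. Cover $W$ by finitely many compact subsets of charts such that, on each of them, every $\rho_X$ is either one of the coordinates or is bounded below by a fixed $\varepsilon_0>0$.

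For $0<\varepsilon<\varepsilon_0$ choose a smooth function $\lambda\colon[0,\infty)\to\R$ with $\lambda(\rho)=\log\rho$ for $\rho\ge\varepsilon$ and $\lambda'(\rho)\ge1/\varepsilon$ for $\rho\le\varepsilon$. Then
\[
\psi=g+\sum_Xw_X\lambda(\rho_X)
\]
is smooth on $W$. At a point where $\rho_X\le\varepsilon$, the function $\rho_X$ is a coordinate, and
\[
\frac{\partial\psi}{\partial\rho_X}=w_X\lambda'(\rho_X)+O(1),
\]
where the bound is independent of $\varepsilon$. For small $\varepsilon$ this derivative is non-zero and has the sign of $w_X$. The same holds for $\Phi$ at interior points. So $\psi$ and $\Phi$ have the same critical points, and they agree near them.

There is a smooth vector field $v$ on $W$ with the following properties:
\begin{itemize}
\item $v\psi>0$ away from the critical points;
\item $v$ is the Euclidean gradient of $\psi$ in a Morse chart around each critical point;
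\item $w_X\cdot v\rho_X>0$ along $W_X$, for every $X$.
\end{itemize}
Indeed, near a boundary point $x$ we can take $\sum_{W_X\ni x}\sign(w_X)\,\partial/\partial\rho_X$. Near an interior point we can take a gradient. The conditions are convex, so a partition of unity gives $v$.

\medskip
\noindent Step 3: We follow the flow of $-v$. It crosses the faces $W_X$ with $X\not\subset H$ strictly inwards, and those with $X\subset H$ strictly outwards. Put
\[
W^c=\partial_HW\cup\{\psi\le c\}.
\]
Suppose that $[c,c']$ contains no critical value. Then the trajectory of any point of $W^{c'}$ stays in $W^{c'}$ until it reaches $W^c$, and this happens in bounded time. The time of first arrival is continuous, since the flow crosses $\{\psi=c\}$ and each face of $\partial_HW$ transversally. Hence $W^c$ is a deformation retract of $W^{c'}$.

When $c$ passes a critical value, one $\ell$-cell is attached for each critical point on that level. The proof of \cite[Theorem 3.2]{Mil} applies here. It changes $\psi$ only inside the Morse charts, and $v$ remains gradient-like for the changed function, so the retraction just constructed can be used. Finally, $W^c=\partial_HW$ for $c\ll0$ and $W^c=W$ for $c\gg0$. The claim follows from Lemma \ref{lem formal}$(i)$.
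\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The identity (\ref{perfect}) is Lemma \ref{lem count}. We show by induction on $\ell$ that $W$ is built from $\emptyset$ by the handles $(\ell-|\FF|,T_\FF)$, each taken $\beta(\FF)$ times. For $\ell=0$, the space $W$ is a point and the only flag has length $0$.

Let $\ell\ge1$ and $H=H(\PP)$. List the edges contained in $H$ as $Y_1,\dots,Y_s$, in order of non-increasing dimension. Put
\[
Z_0=\emptyset,\qquad Z_a=W_{Y_1}\cup\dots\cup W_{Y_a},
\]
so that $Z_s=\partial_HW$. Fix $a$ and write $X=Y_a$. Two faces meet only when their edges are comparable. So the earlier faces that meet $W_X$ are exactly the $W_Y$ with $X\subsetneq Y\subset H$. By Lemma \ref{lem face},
\begin{equation}\label{pair}
(W_X,\ W_X\cap Z_{a-1})\cong\bigl(W(\PP,X),\ \partial_HW(\PP,X)\bigr)\times S^1\times W(X,\emptyset).
\end{equation}

Apply Lemma \ref{lem morse} to the arrangement defining $M(\PP,X)$, which contains the hyperplane induced by $H$. It shows that $W(\PP,X)$ is built from $\partial_HW(\PP,X)$ by $\beta(\PP,X)$ cells of dimension $\ell-\dim X-1$. By induction, $W(X,\emptyset)$ is built from $\emptyset$ by $\beta(\FF')$ handles $(\dim X-|\FF'|,T_{\FF'})$ for each admissible flag $\FF'$ in $X$.

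Putting $\PP$ in front of $\FF'$ gives an admissible flag $\FF$ with $X_1=X$, and every admissible flag with $X_1=X$ arises exactly once in this way. We have
\[
\beta(\FF)=\beta(\PP,X)\,\beta(\FF'),\qquad
(\ell-\dim X-1)+(\dim X-|\FF'|)=\ell-|\FF|.
\]
Also $S^1\times T_{\FF'}=T_\FF$ by Lemma \ref{lem face}. So (\ref{pair}) and Lemma \ref{lem formal}$(ii),(iii)$ show that $Z_a$ is built from $Z_{a-1}$ by the required handles for the flags with $X_1=X$.

By Lemma \ref{lem formal}$(i)$, the space $\partial_HW$ is therefore built by the handles of all admissible flags of positive length. Lemma \ref{lem morse} adds $\beta(\PP,\emptyset)$ cells of dimension $\ell$. These are the handles of the flag of length $0$.
\end{proof}

\section{Proofs of Theorem \ref{thm bound} and Corollary \ref{cor cover}}\label{sec:bound}

Let $\emptyset=K_0\subset\dots\subset K_s=K\simeq M$ be the model given by Theorem \ref{thm main}. Suppose that the $a$-th handle belongs to $\FF$. A local system on $D^i\times T$ is pulled back from $T$. So for any local system $\LL$ of abelian groups, excision gives
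\begin{equation}\label{excision}
H^k(K_a,K_{a-1};\LL)\cong H^{k-\ell+|\FF|}(T_\FF,\LL).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm bound}]
Let $r_{a,k}$ be the rank of the connecting map
\[
H^k(K_{a-1},\LL)\to H^{k+1}(K_a,K_{a-1};\LL).
\]
The long exact sequence of the pair and (\ref{excision}) give
\[
P(K_{a-1},\LL;t)+t^{\ell-|\FF|}P(T_\FF,\LL;t)=P(K_a,\LL;t)+(1+t)\sum_kr_{a,k}t^k.
\]
Summing over $a$ proves (\ref{morse}), with $R(t)=\sum_{a,k}r_{a,k}t^k$.

The cohomology $H^*(T_\FF,\LL)$ is computed by the Koszul complex of the commuting operators $A_1-1,\dots,A_j-1$, where $A_i$ is the monodromy around $E_{X_i}$. It vanishes if one of these operators is invertible. In rank one it follows that $P(T_\FF,\LL;t)$ equals $(1+t)^{|\FF|}$ if $\FF$ is resonant, and is zero otherwise. Comparing coefficients of $t^k$ gives (\ref{new}).
\end{proof}

\begin{remark}\label{rem known}
Suppose that $\LL$ has rank $r$ and is not constant. Meridians generate $\pi_1(M)$, so we can choose $H(\PP)$ with non-trivial monodromy. There is a unique admissible flag of length $\ell$, given by $X_i=X_{i-1}\cap H(X_{i-1})$, and it has $\beta(\FF)=1$. Since $A_1\neq1$, all $\ell$ differentials of its Koszul complex are non-zero. Hence $\dim H^k(T_\FF,\LL)<r\binom\ell k$ for $0\le k\le\ell$. Together with (\ref{perfect}) and (\ref{morse}), this gives the strict inequality of \cite{LY,LMW}.

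Suppose instead that, for every dense edge $X\subset H(\PP)$, the monodromy around $E_X$ does not have eigenvalue $1$. If $|\FF|\ge1$ and $\beta(\FF)\neq0$, then $X_1$ is such an edge, so $H^*(T_\FF,\LL)=0$. Thus $H^k(M,\LL)=0$ for $k\ne\ell$, which is the theorem of \cite{CDO}. More generally, $H^k(M,\LL)=0$ for $k<\ell-s$ as soon as $H^*(T_\FF,\LL)=0$ for all admissible flags with $|\FF|>s$ and $\beta(\FF)\ne0$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor cover}]
Pull the cover back to $K$. A connected finite cover of a torus is a torus. So each handle belonging to $\FF$ lifts to $d(\FF)$ handles of the same shape $D^{\ell-j}\times T^j$. Give each of these tori the product cell structure. Then each lifted handle consists of $\binom{j}{\ell-k}$ relative cells of dimension $k$. Cellular approximation of the attaching maps proves $(i)$.

Under the assumption of $(ii)$, this complex has exactly $b_k(M)$ cells of dimension $k$ for $k<\ell-s$, by (\ref{perfect}). On the other hand, $b_k(M')\ge b_k(M)$ by transfer. So the cellular boundary maps into and out of each such degree are zero. This proves $(ii)$.

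The Milnor fiber $F=\{\alpha_0\cdots\alpha_n=1\}\subset\C^{\ell+1}$ is the cyclic cover of $M$ given by $\gamma_i\mapsto1\in\Z/(n+1)$. The class $\gamma_X$ maps to $m_X$, which gives the formula for $d(\FF)$. The monodromy has order dividing $n+1$. For $\zeta^{n+1}=1$, its $\zeta$-eigenspace is the cohomology of the rank one local system with all $q_i=\zeta^{\pm1}$, where the sign depends on conventions. A flag is resonant for this local system if and only if $\zeta^{d(\FF)}=1$. So $(iii)$ follows from (\ref{new}).
\end{proof}

\begin{example}\label{ex}
Consider the braid arrangement of $10$ planes in $\C\PP^3$. Then $P(M;t)=(1+2t)(1+3t)(1+4t)$, and $M$ is built from
\[
T^3,\qquad 6\text{ copies of }D^1\times T^2,\qquad 11\text{ copies of }D^2\times S^1,\qquad 6\text{ copies of }D^3.
\]
The dense edges in $H=H(\PP)$ are $H$ itself, three lines with $m_X=3$, and three points with $m_X=6$. Their flags of length one have multiplicities $2$, $1$ and $2$ respectively, and $2+3\cdot1+3\cdot2=11$. Among flags with $|\FF|>0$ and $\beta(\FF)\ne0$, only those of the three points have $d(\FF)>1$ for the Milnor fiber. Hence $H_1(F,\Z)\cong\Z^9$, and the characteristic polynomial on $H^2(F,\C)$ divides $(t-1)^{26}(t+1)^6$.

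The bound can be strict. In the braid arrangement of $6$ lines in $\C\PP^2$, each line contains two triple points. So (\ref{new}) bounds the multiplicity of a primitive cube root of unity on $H^1(F,\C)$ by $2$, while the actual multiplicity is $1$.
\end{example}

\section{Proof of Proposition \ref{prop modules}}\label{sec:modules}

$(i)$ The sets of hyperplanes containing $X_1,\dots,X_j$ form a strictly increasing chain of non-empty proper subsets of $\barA$. So $\gamma_{X_1},\dots,\gamma_{X_j}$ are linearly independent in $H_1(M,\Z)$, and $\pi_1(T_\FF)$ maps isomorphically onto $\Lambda_\FF$. Thus $\Z[Q]$ is a free $\Z[\pi_1(T_\FF)]$-module. By Poincar\'e duality on the torus, $H^p(T_\FF,\Z[Q])$ vanishes for $p\ne|\FF|$ and equals $\Z[\Lambda_\FF\backslash Q]$ for $p=|\FF|$.

By (\ref{excision}), every pair $(K_a,K_{a-1})$ then has cohomology with coefficients in $\Z[Q]$ only in degree $\ell$. By induction the same holds for $K_a$, and there are exact sequences of right $\Z[Q]$-modules
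\[
0\to\Z[\Lambda_\FF\backslash Q]\to H^\ell(K_a,\Z[Q])\to H^\ell(K_{a-1},\Z[Q])\to0 .
\]
They give the required filtration.

\medskip
\noindent $(ii)$ Apply (\ref{morse}) to the constant sheaf $\K$. By (\ref{perfect}), and since $\dim H^k(M,\K)\ge b_k(M)$, we get $R(t)=0$. So all connecting maps vanish, and there are exact sequences
\[
0\to H^*(K_a,K_{a-1};\K)\to H^*(K_a,\K)\to H^*(K_{a-1},\K)\to0
\]
of complexes with differential $w\cup$. By (\ref{excision}), the first term is $(H^*(T_\FF,\K),\,w|_{T_\FF}\cup)$ shifted by $\ell-|\FF|$. Multiplication by a non-zero element of degree one in an exterior algebra is exact. So this complex is exact unless $w(\gamma_X)=0$ for every edge $X$ of $\FF$. In that case its differential is zero, and it has dimension $\binom{|\FF|}{\ell-k}$ in degree $k$. The claim follows by induction on $a$. \qed

\end{document}
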